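# On expectation values of thermal fields in $Z_N$ Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the expectation values of the thermal fields $\varepsilon_k$, $k<N/2$, of the scaling $Z_N$ Ising models in multi-particle states with arbitrary bound states, and at finite temperature. Each equals the vacuum value times a $k\times k$ determinant. The derivation starts from the free field form factors of Fateev, Postnikov and Pugai, which we sum into one determinant. We find the high temperature asymptotics exactly, including its amplitude. It reproduces the conformal dimensions of the fields and yields their vacuum expectation values from the form factors.

## *1. Introduction*

One-point functions carry the non-perturbative information in short distance expansions of two dimensional massive theories [1]. In the $Z_N$ parafermionic conformal field theory (CFT) [2] perturbed by the first thermal field [3], they are known on the plane. Fateev, Postnikov and Pugai [4], extending Ref. [5], gave free field form factors of the primary fields and their vacuum expectation values (VEVs). The VEVs came from reflection relations and lattice vertex operators, and their consistency with the form factors was tested numerically. Further developments are in Refs. [6, 7].

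In an excited state, or at finite temperature, one must sum diagonal form factors with all particle numbers [8, 9]. Closed determinant formulae were obtained for the sine-Gordon model from the fermionic basis [10], and conjectured for the sinh-Gordon model [11]; for recent work on their ultraviolet limit see Ref. [12]. For the $Z_N$ models, as far as we know, only $\varepsilon_1$ has been treated. It is the trace of the stress tensor and follows from the thermodynamic Bethe ansatz (TBA) [13].

In this work we treat all $\varepsilon_k$ with $2k<N$. We obtain their diagonal form factors (10), their values in excited states (12) and at finite temperature (14), and the exact high temperature asymptotics (16). The last result makes the comparison between the form factors of Ref. [4] and CFT analytic, with all particle numbers included. Our physical inputs are those form factors, the bootstrap rule for bound states, and the general formulae of Refs. [8, 9].

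## *2. Thermal fields and scattering data*

Let $N\ge3$, $u=1/(N+2)$ and $\gamma(x)=\Gamma(x)/\Gamma(1-x)$. The field $\varepsilon_k$ has dimensions $D_k=k(k+1)u$ and is conformally normalized. We choose signs so that the action is $\mathcal A_{CFT}-\lambda\int\varepsilon_1\,d^2x$ with $\lambda>0$. The particles $a=1,\dots,N-1$ have masses $M_a=M\sin\frac{\pi a}N/\sin\frac\pi N$, and [14]

$$
(2\pi\lambda)^2=\kappa^{4(1-2u)}\gamma(u)\gamma(3u),\qquad \kappa=M\,\frac{\Gamma(2/N)\,\Gamma(1-1/N)}{\Gamma(1/N)} .\tag{1}
$$

Write $[x]=\sinh\frac x2$ and $\eta=i\pi/N$, so that $S_{11}(\theta)=[\theta+2\eta]/[\theta-2\eta]$. The particle $a$ is the bound state of $a$ particles 1 with rapidities $\theta+\eta(a+1-2l)$, $l=1,\dots,a$. We call this set a string.

The kernels $\varphi_{ab}=-i\partial_\theta\log S_{ab}$ are even. Put

$$
q_s(a,\theta)=\sin\tfrac{\pi as}N\,e^{s\theta},\qquad \bar q_s(a,\theta)=\sin\tfrac{\pi as}N\,e^{-s\theta},\qquad c_s=4\cot\tfrac{\pi s}N .
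$$

Summing $\varphi_{11}=-2\sum_s\sin\frac{2\pi s}N\,e^{-s|\theta|}$ over two strings gives

$$
\varphi_{ab}(\theta-\theta')=-\sum_{s\ge1,\ N\nmid s}c_s\,q_s(a,\theta)\,\bar q_s(b,\theta'),\qquad\theta<\theta'.\tag{2}
$$

We shall need the kernel with the first $k$ terms removed,

$$
\varphi^{(k)}_{ab}(\theta-\theta')=\varphi_{ab}(\theta-\theta')+\sum_{s=1}^kc_s\,q_s(a,\theta)\,\bar q_s(b,\theta').\tag{3}
$$

For $a=b=1$, summation of two geometric series gives

$$
\frac i2\left(\frac{e^{(2k+1)\eta}}{[\theta+2\eta]}-\frac{e^{-(2k+1)\eta}}{[\theta-2\eta]}\right)=-e^{-(k+\frac12)\theta}\varphi^{(k)}_{11}(\theta).\tag{4}
$$

## *3. Determinant formulae for form factors*

Consider the primary field $\phi^K_{m,-m}$ of Ref. [4]; in this notation $\varepsilon_k=\phi^{2k}_{0,0}$. Let $F$ be its form factor, divided by its VEV, with antiparticles at $\theta'_n+i\pi,\dots,\theta'_1+i\pi$ followed by particles 1 at $\theta_1,\dots,\theta_n$. Put $z_{ij}=\theta'_i-\theta_j$, $z_j=z_{jj}$, $p=\frac{K+1+m}2$ and $p'=\frac{K+1-m}2$. The formula of Ref. [4] reads

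$$
\begin{aligned}
F=\frac{(-1)^n\,\Xi}{(2\sin\frac\pi N)^n}\sum_{\sigma_j,\sigma'_j=\pm1}&\ \prod_j\sigma_j\sigma'_j\,e^{\eta(p'\sigma'_j-p\sigma_j)}\prod_{i,j}\frac{[z_{ij}-\eta(\sigma'_i+\sigma_j)]}{[z_{ij}]}\\
\times&\prod_{i<j}\frac{[\theta'_{ji}+\eta(\sigma'_j-\sigma'_i)]\,[\theta_{ij}-\eta(\sigma_i-\sigma_j)]}{[\theta'_{ji}-2\eta]\,[\theta_{ij}-2\eta]},
\end{aligned}\tag{5}
$$

$$
\Xi=e^{\frac mN\sum_j(z_j+i\pi)}\,\frac{\prod_{i<j}\xi(\theta'_{ij})\,\xi(\theta_{ij})}{\prod_{i,j}\xi(z_{ij})}.
$$

Here $\xi(\theta)=\zeta(\theta)[\theta-2\eta]/[\theta]$, with $\zeta$ the contraction function of Ref. [4]. It is even, $\xi(0)=1$, and it has no zeros or poles for $|\mathrm{Im}\,\theta|<2\pi(1-\frac1N)$.

The $4^n$ terms of (5) combine into one determinant:

$$
F=\Xi\prod_{i<j}\frac{[\theta_{ji}-2\eta]}{[\theta'_{ji}-2\eta]}\ \det\mathcal M,\qquad
\mathcal M_{ij}=\frac i2\sum_{\sigma,\sigma'=\pm1}\frac{\sigma'\,e^{\eta(p'\sigma'-p\sigma)}\,V_j^{\sigma}}{[z_{ij}+\eta(\sigma'-\sigma)]},\tag{6}
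$$

where $V_j^\sigma=\prod_{l=1}^n[z_{lj}-2\eta\sigma]/[\theta_{lj}-2\eta\sigma]$.

The proof uses the device behind Slavnov's formula for scalar products [15]. Checking the four choices of signs, one finds

$$
\frac{[z-\eta(\sigma'+\sigma)]}{[z]}=\frac{[z-2\eta\sigma]}{[z+\eta(\sigma'-\sigma)]},\qquad
\frac{[\theta_{ij}-\eta(\sigma_i-\sigma_j)]}{[\theta_{ij}+\eta(\sigma_i-\sigma_j)]}=\frac{[\theta_{ij}-2\eta][\theta_{ji}-2\eta]}{[\theta_{ij}-2\eta\sigma_j][\theta_{ji}-2\eta\sigma_i]}.\tag{7}
$$

After these substitutions each term of (5) contains the Cauchy determinant

$$
\frac{\prod_{i<j}[\theta'_{ji}+\eta(\sigma'_j-\sigma'_i)]\,[\theta_{ij}+\eta(\sigma_i-\sigma_j)]}{\prod_{i,j}[z_{ij}+\eta(\sigma'_i-\sigma_j)]}=\det\frac1{[z_{ij}+\eta(\sigma'_i-\sigma_j)]}.
$$

Since $[-2\eta\sigma]=-i\sigma\sin\frac\pi N$, the remaining factors equal the prefactor in (6) times $\prod_j\frac i2\sigma'_je^{\eta(p'\sigma'_j-p\sigma_j)}V_j^{\sigma_j}$. Now $\sigma'_i$ enters only row $i$, and $\sigma_j$ only column $j$. Multilinearity gives (6).

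From here on we consider $\varepsilon_k$, so $p=p'=k+\frac12$. Let all $z_j\to0$ with fixed ratios. The prefactor in (6) tends to one, $V_j^\pm\to1$, and

$$
V_j^+-V_j^-=-i\sum_l\varphi_{11}(\theta_{jl})\,z_l+O(z^2).
$$

The terms with $\sigma=\sigma'$ in $\mathcal M_{ij}$ add up to $\frac i2(V_j^+-V_j^-)/[z_{ij}]$, which survives only for $i=j$. The other two terms tend to (4), and the factor $e^{-p\theta_{ij}}$ drops out of the determinant. With $\varphi_{ij}=\varphi_{11}(\theta_{ij})$ we get

$$
F\to\det\Big(\delta_{ij}\sum_l\varphi_{jl}\frac{z_l}{z_j}-\varphi^{(k)}_{ij}\Big).\tag{8}
$$

Form factors of bound states are residues of $F$ at strings in both groups of variables. To combine these residues with the diagonal limit, write (5) as

$$
F=\Xi\,\prod_{i<j}\frac{[\theta'_{ji}][\theta_{ij}]}{[\theta'_{ji}-2\eta][\theta_{ij}-2\eta]}\ \frac{\mathcal P(\theta'|\theta)}{\prod_{i,j}[z_{ij}]}.
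$$

The function $\mathcal P$ is symmetric in each group. Its poles at coinciding rapidities therefore cancel, and it is entire. By (8), its Taylor series in the $z_j$ starts at order $n$ with

$$
2^{-n}\prod_{i\ne j}[\theta_{ij}-2\eta]\ \det\Big(\delta_{ij}\sum_l\varphi_{jl}z_l-\varphi^{(k)}_{ij}z_j\Big).\tag{9}
$$

Taylor coefficients are entire in $\theta$, so this remains true on strings. The residues act only on the explicit prefactor.

Put $z_j=z_A$ for all $j$ in a string $A$, and let $\theta$ approach the string configuration. The determinant is then reduced as in the norm formula for bound states [16]. Only the kernels between neighbours $i,i+1$ in a string diverge. They enter the matrix in (9) as $z_A\varphi_{i,i+1}(e_i-e_{i+1})(e_i-e_{i+1})^T$, where $e_i$ are the basis vectors, and each pole is cancelled by one zero of the product in (9).

Add all rows of each string to one of them, and likewise the columns. The leading term is then $\prod z_A\varphi_{i,i+1}$ times the determinant of the block sums. The block sums of $\varphi$ and $\varphi^{(k)}-\varphi$ are the fused kernels (2), (3); the terms $\varphi_{ij}$ inside one string cancel. The explicit factors between different strings cancel as well. Thus, for particles of arbitrary types $a_1,\dots,a_n$,

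$$
F_{a_1\dots a_n}\to\det\Big(\delta_{ij}\sum_l\varphi_{jl}\frac{z_l}{z_j}-\varphi^{(k)}_{ij}\Big),\qquad\varphi_{ij}=\varphi_{a_ia_j}(\theta_{ij}),\tag{10}
$$

up to a constant for each particle, depending only on its type. For normalized states the kinematic residue equation requires the pole in $z_j$ to be $\sum_{l\ne j}\varphi_{jl}z_l/z_j$ times the form factor without particle $j$. The determinant (10) already has this property, so the constants equal one.

## *4. Excited states and finite temperature*

The connected form factor $F^c$ is the $z$-independent term of (10). For a set $X$ of particles, let $\det_X$ and $\mathrm{per}_X$ denote the principal minor and the principal permanent. The constant term of $\prod_{j\in X}\sum_l\varphi_{jl}z_l/z_j$ is $\mathrm{per}_X\varphi$. Hence

$$
F^c(X)=\sum_{Y\subset X}\det\nolimits_Y(-\varphi^{(k)})\ \mathrm{per}_{X\setminus Y}\,\varphi .
$$

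MacMahon's identity states that $\sum_{Y\subset X}\mathrm{per}_Y\varphi\,\det_{X\setminus Y}(-\varphi)=0$ for nonempty $X$. Therefore

$$
\sum_{Y\subset X}F^c(Y)\,\det\nolimits_{X\setminus Y}(-\varphi)=\det\nolimits_X(-\varphi^{(k)}).\tag{11}
$$

Consider a solution $X$ of the Bethe–Yang equations on a circle of length $L$. Its Gaudin matrix is

$$
G_{ij}=\delta_{ij}\Big(LM_{a_i}\cosh\theta_i+\sum_l\varphi_{il}\Big)-\varphi_{ij}.
$$

Up to corrections exponentially small in $L$, the expectation value divided by the VEV is $\sum_YF^c(Y)\det_{X\setminus Y}G/\det G$ [8]. Expand the minors in the diagonal part of $G$ and use (11). The numerator becomes $\det(G+\varphi-\varphi^{(k)})$. By (3) this is a perturbation of $G$ of rank at most $k$, so

$$
\boxed{\ \langle X|\varepsilon_k|X\rangle_L=\langle\varepsilon_k\rangle\,\det_{1\le r,s\le k}\Big(\delta_{rs}-c_r\sum_{i,j}\bar q_r(a_i,\theta_i)\,G^{-1}_{ij}\,q_s(a_j,\theta_j)\Big).\ }\tag{12}
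$$

Now let the temperature be $1/R$. Convolutions $*$ and pairings $(\cdot,\cdot)$ will include the sum over types and the measure $d\theta/2\pi$. The TBA equations [13] are

$$
\epsilon_a=RM_a\cosh\theta-\big(\varphi*\log(1+e^{-\epsilon})\big)_a,\qquad f_a=\frac1{1+e^{\epsilon_a}}.
$$

The Fourier transform of the kernel is

$$
\hat\varphi(t)=-I\big(2\cosh\tfrac{\pi t}N-I\big)^{-1},\tag{13}
$$

where $I$ is the incidence matrix of $A_{N-1}$. Its eigenvalues are less than $\frac12$. Thus $1-\tau f^{1/2}\varphi f^{1/2}\ge\frac12$ for $0\le\tau\le1$, and the dressed charges $q_s^{dr}=q_s+\varphi*(fq_s^{dr})$ exist for all $R$.

The LeClair–Mussardo series [9] for $\langle\varepsilon_k\rangle_R/\langle\varepsilon_k\rangle$ is

$$
\sum_n\frac1{n!}\sum_{a_1,\dots,a_n}\int F^c\,\prod_jf_{a_j}(\theta_j)\frac{d\theta_j}{2\pi}.
$$

Replace $f$ by $\tau f$. By (11), the product of this series with the Fredholm series of $\det(1-\tau\varphi f)$ is the Fredholm series of $\det(1-\tau\varphi^{(k)}f)$. Both determinants are entire in $\tau$ by Hadamard's inequality, and the first has no zeros on $[0,1]$. At $\tau=1$ we obtain

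$$
\boxed{\ \frac{\langle\varepsilon_k\rangle_R}{\langle\varepsilon_k\rangle}=\mathcal D_k\equiv\det_{1\le r,s\le k}\Theta_{rs},\qquad\Theta_{rs}=\delta_{rs}-c_r\,(\bar q_r,fq_s^{dr}).\ }\tag{14}
$$

At low temperature the series converges to (14). Where it diverges, (14) is its analytic continuation in $\tau$. At every temperature (14) is also the thermodynamic limit of (12). For $k=1$ it is the known TBA formula for the trace of the stress tensor.

## *5. High temperature asymptotics and VEVs*

Put $h_a=1-f_a$ and

$$
(\mathsf Av)_a(\theta)=\sum_bI_{ab}\int\frac{N\,v_b(\theta')\,d\theta'}{4\pi\cosh\frac N2(\theta-\theta')}.
$$

By (13), the pseudoenergy and the functions $v=q_s^{dr}$ with $s<N/2$ satisfy

$$
\epsilon=\mathsf A\log(1+e^\epsilon),\qquad v=\mathsf A(hv).\tag{15}
$$

By (2), $\Theta_{rs}$ is the coefficient of $q_r$ in the expansion of $q^{dr}_s$ at $\theta\to-\infty$. So $\Theta$ is a transmission matrix for the linear equation (15).

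As $R\to0$, the pseudoenergy splits into two kinks separated by a long plateau [13]. In Appendix A we solve the linear equation on one kink, and in Appendix B we join the two kinks. The result is that for $2k<N$

$$
\boxed{\ \mathcal D_k=\big(1+o(1)\big)\prod_{s=1}^kNu\,H_s\,\frac{\gamma(2s/N)}{\gamma^2(s/N)}\Big(\frac{\kappa R}{2\pi}\Big)^{2(N-2s)u},\ }\tag{16}
$$

where

$$
H_s=\frac{\gamma(su)\,\gamma^2((s+1)u)\,\gamma((s+2)u)}{\gamma((2s+2)u)}.
$$

No conformal data enter this derivation, and $\kappa$ appears as the combination defined in (1).

We compare (16) with conformal perturbation theory on the cylinder. By the fusion rules the first nonzero term is of order $\lambda^k$. It involves the correlator of $\varepsilon_k$ with $k$ fields $\varepsilon_1$. In $su(2)_N$ language the spins add to their maximal value, so this correlator is a product of powers. Its coefficient is

$$
C_k=\frac{2^k(k!)^2}{(2k)!}\,\frac{n_k}{n_1^k},\qquad n_j^2=\frac{\gamma((2j+1)u)}{\gamma(u)}.
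$$

The first factor is a squared Clebsch–Gordan coefficient. The second is the product of the extremal structure constants $n_{j+1}/(n_jn_1)$ [2]. Therefore

$$
\langle\varepsilon_k\rangle_R\simeq\frac{\lambda^kC_k}{k!}\Big(\frac R{2\pi}\Big)^{2k(1-D_1)-2D_k}\int\prod_{i=1}^kd^2z_i\,|z_i|^{4u-2}|1-z_i|^{-4(k+1)u}\prod_{i<j}|z_i-z_j|^{4u}.\tag{17}
$$

The integral converges for $2k<N$, so no subtractions are needed. It is a Dotsenko–Fateev integral [17], equal to

$$
k!\,\pi^k\prod_{s=1}^k\frac{H_s}{\gamma(u)\,\gamma((2s+1)u)}.
$$

The power of $R$ in (16) is $2k(N-k-1)u$. It equals the power in (17) precisely for the conformal values $D_k=k(k+1)u$. In the ratio of (17) to (16) the factors $H_s$ cancel, and (1) gives

$$
\langle\varepsilon_k\rangle=\frac{\kappa^{2D_k}}{(Nu)^k}\,\frac{(k!)^2}{(2k)!}\Big(\frac{\gamma((2k+1)u)}{\gamma(u)}\Big)^{1/2}\prod_{s=1}^k\frac{\gamma^2(s/N)}{\gamma(2s/N)\,\gamma((2s+1)u)}.\tag{18}
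$$

This is the VEV of Ref. [4]. Here it follows from the form factors, without reflection relations or a lattice model.

## *6. Discussions*

Equations (12) and (14) extend the VEVs of Ref. [4] to excited states and to all temperatures. They have the shape of the fermionic determinants of Refs. [10, 11], but no fermionic basis was assumed.

Some cases remain open. For even $N$ the field $\varepsilon_{N/2}$ is resonant: (17) and (18) diverge, and logarithms must appear. Formula (6) covers the disorder fields too, but their finite volume matrix elements connect differently twisted sectors and are not treated here. We also expect other minors of $\Theta$ to describe descendants such as $W^{(3)}_{-1}\overline W^{(3)}_{-1}\varepsilon_k$, but we have not proved this.

## *A. Solutions of the linear equation on a kink*

We use the Schrödinger operator description of the kink [18], with one extra term in the potential. Let $1\le r\le N-1$, $r\ne N/2$, and work to first order in $g$. Let $y$ be Sibuya's solution [19] of

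$$
y''=(x^N-E+gx^{r-1})\,y,\qquad y\sim x^{-N/4}\exp\Big(-2ux^{1+N/2}-\frac{g\,x^{r-N/2}}{2r-N}\Big),\quad x\to+\infty .
$$

Put $\mu_r=\pi(r+1)u$ and $\nu_r=N(r+1)u$. Let $Q_l,Q'_l$ be the values $y(0),y'(0)$ at $(e^{4\pi iul}E,\ e^{2i\mu_rl}g)$. For $n=a+1$ define

$$
2i\,T_a=e^{-i\pi un}Q_{-n/2}\,Q'_{n/2}-e^{i\pi un}Q'_{-n/2}\,Q_{n/2}.
$$

These are Wronskians of solutions decaying in two Stokes sectors. As in Ref. [18], $T_0=T_N=1$, and the Plücker relation gives

$$
T_a^+T_a^-=1+T_{a-1}T_{a+1}.
$$

The signs $\pm$ denote the shift $(E,g)\to(e^{\pm2\pi iu}E,\ e^{\pm i\mu_r}g)$. At $g=0$ all zeros of $T_a$ lie at $E<0$ [20].

Set $X=E^{(N+2)/2N}=\Lambda e^\theta$, so that the shift of $E$ is $\theta\to\theta\pm i\pi/N$. At $g=0$ define

$$
\epsilon^+_a=\log(T_{a-1}T_{a+1}),\qquad h^+=(1+e^{-\epsilon^+})^{-1},\qquad t_a^{(r)}=E^{(r+1)/2}\,\partial_g\log T_a .
$$

These functions $\epsilon^+$ and $t^{(r)}$ are analytic for $|\mathrm{Im}\,\theta|\le\pi/N$. Differentiating the Plücker relation gives

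$$
t_a(\theta+\tfrac{i\pi}N)+t_a(\theta-\tfrac{i\pi}N)=h^+_a\,(It)_a(\theta).\tag{19}
$$

The function $(-1)^aX^{-N}t_a$ satisfies (19) as well.

*Large $X$.* For $|\arg(-E)|<\pi$, the WKB exponent of both $y(0)$ and $y'(0)$ is

$$
uB_1(-E)^{\frac1N+\frac12}+g\,\frac{B_r}{2N}(-E)^{\frac rN-\frac12},\qquad B_r=\frac{\Gamma(\frac rN)\,\Gamma(\frac12-\frac rN)}{\sqrt\pi}.
$$

In $T_a$ the argument of $-E$ becomes $\arg E\pm(2\pi un-\pi)$, which stays in this range throughout the strip. The two terms of $T_a$ are asymptotically equal. Hence

$$
\log T_a=2uB_1X\sin\tfrac{\pi a}N+o(1),\qquad t_a^{(r)}=-\frac{B_r}NX^r\Big(\sin\tfrac{\pi ar}N+o(1)\Big).
$$

So $\epsilon^+$ solves the first equation (15), with driving term $\frac12RM_ae^\theta$, if

$$
\Lambda=\frac{MR}{4uB_1\sin(2\pi/N)}=\frac{\kappa R}{2\pi u}\,2^{-1-2/N}.\tag{20}
$$

*Small $X$.* At $E=g=0$ we have $y=(4ux/\pi)^{1/2}K_u(2ux^{1+N/2})$ and $y(0)y'(0)=-1/\sin\pi u$. Then $T_a=\sin\pi un/\sin\pi u$, which defines the plateau values $\epsilon^0,h^0$.

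Let $d_0=\partial_g\log y(0)$ and $d_1=\partial_g\log y'(0)$. Integrating $(y\,\partial_gy'-y'\partial_gy)'=x^{r-1}y^2$ gives $d_1-d_0=J_r\sin\pi u$, where

$$
J_r=\int_0^\infty x^{r-1}y^2dx=\frac{u^{2-2(r+1)u}}\pi\,\frac{\Gamma(ru)\,\Gamma^2((r+1)u)\,\Gamma((r+2)u)}{\Gamma(2(r+1)u)}.
$$

From the definition of $T_a$,

$$
\partial_g\log T_a=(d_0+d_1)\cos n\mu_r-(d_1-d_0)\cot(\pi un)\sin n\mu_r .
$$

The condition $T_0=1$ fixes $d_0+d_1$. We find $t^{(r)}_a=J_rX^{\nu_r}\big(\omega_a(\mu_r)+O(E)\big)$, with

$$
\omega_a(\mu)=\cos\pi u\,\tan\mu\,\cos n\mu-\sin\pi u\,\cot(\pi un)\sin n\mu .
$$

Note that $\omega_1(\mu_r)\ne0$ and $\omega_a(\pi-\mu)=(-1)^a\omega_a(\mu)$. By (19), $w^{(r)}=I\omega(\mu_r)$ is an eigenvector of $Ih^0$ with eigenvalue $2\cos\mu_r$. This gives the whole spectrum, except for a zero eigenvalue when $N$ is even.

For $s<N/2$ put

$$
v^{(s)}=It^{(s)},\qquad\bar v^{(s)}=I\big((-1)^aX^{-N}t_a^{(N-s)}\big).
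$$

Both grow more slowly than $e^{N|\theta|/2}$ in the strip. So (19) and Cauchy's theorem show that they solve $v=\mathsf A(h^+v)$. With $b_s=\frac2N\cos\frac{\pi s}N\sin\frac{\pi as}N$, their asymptotics are

$$
\begin{array}{c|cc}
&X\to0&X\to\infty\\ \hline
v^{(s)}&J_s\,w^{(s)}X^{\nu_s}&-B_s\,b_s\,X^s\\
\bar v^{(s)}&J_{N-s}\,w^{(s)}X^{-\nu_s}&B_{N-s}\,b_s\,X^{-s}
\end{array}\tag{21}
$$

## *B. Joining the kinks*

Fix $s<N/2$ and put $\nu=\nu_s$, $w=w^{(s)}$, $\ell=-\log\Lambda$. We have

$$
\nu_{s-1}<s<\nu<\min(s+1,N/2).
$$

Below, $C$ and $\delta$ are positive constants independent of $R$. Kink functions are regarded as functions of $\log X$.

*Bounds on the pseudoenergy.* The operator $\mathsf A$ preserves positivity and contracts the norm $\sup|v_a|/M_a$ by the factor $\cos\frac\pi N$ (compare Ref. [21]). Hence a bounded $v\ge0$ with $v\le\mathsf Av$ vanishes. So does any bounded solution of the linear equation (15).

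Let $\epsilon,\epsilon'$ solve (15) and differ by bounded functions from driving terms $\mathcal E\ge\mathcal E'$, which are fixed by $\mathsf A$. Then $\Delta=\epsilon-\epsilon'$ satisfies $\Delta=\mathsf A(\tilde h\Delta)$ with $0<\tilde h<1$. Apply the last remark to the positive parts of $-\Delta$, of $\Delta-\mathcal E+\mathcal E'$, and of $\mathcal E-\epsilon$. This gives

$$
0\le\epsilon-\epsilon'\le\mathcal E-\mathcal E',\qquad\epsilon\ge\mathcal E .
$$

Taking for $\epsilon'$ the plateau or a kink, we obtain

$$
|h-h^0|\le C\min(1,e^{|\theta|-\ell}),\qquad f\le e^{-RM\cosh\theta},\qquad h(\theta\pm\ell)\to h^+(\pm\theta).\tag{22}
$$

*Choice of a solution.* Take a nonzero $v=\sum_{r\le s}\alpha_rq_r^{dr}$ such that $(\Theta\alpha)_r=0$ for $r<s$. Put $\beta=(\Theta\alpha)_s$. Cramer's rule gives

$$
\alpha_s\,\mathcal D_s=\beta\,\mathcal D_{s-1},\qquad \mathcal D_0=1.
$$

By (3),

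$$
v=\alpha_sq_s+\varphi^{(s-1)}*(fv)=\beta q_s+\varphi^{(s)}*(fv).\tag{23}
$$

By (2), $|\varphi^{(s-1)}|\le C\min(e^{s\theta},e^{(s-1)\theta})$ and $|\varphi^{(s)}|\le Ce^{(s+1)\theta}$. Let $W=e^{\nu\theta}$ for $|\theta|\le\ell$, and $W=e^{\pm\nu\ell+s(\theta\mp\ell)}$ for $\pm\theta\ge\ell$. Normalize $v$ by $\sup|v|/W=1$.

*The plateau.* Put $\chi=(h-h^0)v$. Then $v(\theta)=\int\mathcal G(\theta-\theta')\chi(\theta')d\theta'$, where $\mathcal G$ is the inverse Laplace transform of $(2\cos\frac{\pi z}N-Ih^0)^{-1}I$ along $\mathrm{Re}\,z=s$. In the strip $|\mathrm{Re}\,z|<N/2$ this matrix has only the simple poles $z=\pm\nu_r$, $1\le r<N/2$. Shifting the contour gives

$$
\mathcal G=O(e^{\nu_{s-1}\theta})\quad(\theta>0),\qquad\mathcal G=\Pi e^{\nu\theta}+O(e^{(\nu+\delta)\theta})\quad(\theta<0),
$$

where the image of $\Pi$ is spanned by $w$. By (22), $e^{-\nu\theta}|\chi|$ is bounded by $Ce^{|\theta|-\ell}$ for $|\theta|\le\ell$, and by $Ce^{-(\nu-s)(\theta\mp\ell)}$ for $\pm\theta\ge\ell$.

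Define $\rho$ by $\rho w=\Pi\int_0^\infty e^{-\nu\theta}\chi\,d\theta$. Since $\nu_{s-1}<s<\nu$, the number $\rho$ is bounded, and with $\delta$ decreased if necessary,

$$
|e^{-\nu\theta}v-\rho w|\le Ce^{-\delta(\ell-|\theta|)},\qquad|\theta|\le\ell .\tag{24}
$$

*The limits.* The functions $e^{\mp\nu\ell}v(\theta\pm\ell)$ are locally bounded, and equicontinuous by (15). We have $fW\le Ce^{\nu\theta-\frac12RM\cosh\theta}$ and $s<\nu<s+1$. Dominated convergence therefore applies to the first form of (23) near $\ell$, and to the second near $-\ell$.

So any sequence $R\to0$ has a subsequence along which these functions tend to solutions $v_\pm$ of the two linear kink equations. Along it we may also assume

$$
\rho\to\hat\rho,\qquad\alpha_se^{(s-\nu)\ell}\to\hat\alpha,\qquad\beta e^{(\nu-s)\ell}\to\hat\beta .
$$

At their outer ends, $v_+=\hat\alpha q_s+o(e^{s\theta})$ and $v_-=\hat\beta q_s+o(e^{s\theta})$. At their plateau ends, both behave as $\hat\rho we^{\nu\theta}$, by (24).

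At each end of a kink, $h^+$ tends exponentially to $h^0$ or to 1. The contour shift used above then applies on each half-line. It shows that a solution of exponential growth rate below $N/2$ is either bounded at that end, or has leading term proportional to $w^{(r)}e^{\nu_r|\theta|}$ or $\sin\frac{\pi ar}Ne^{r|\theta|}$, respectively.

By (21), we can thus subtract multiples of $v^{(s)},\dots,v^{(1)}$ from $v_+$ until the remainder is bounded, hence zero. The decay $v_+=O(e^{\nu\theta})$ at $-\infty$ excludes the terms with $r<s$. In the same way $v_-(\theta)$ is a combination of $\bar v^{(r)}(-\theta)$ with $r\le s$, and its decay $O(e^{s\theta})$ at $-\infty$ excludes $r<s$. Therefore

$$
v_+=\frac{\hat\rho}{J_s}\,v^{(s)}(\theta),\qquad v_-=\frac{\hat\rho}{J_{N-s}}\,\bar v^{(s)}(-\theta).
$$

Suppose $\hat\rho=0$. Then $v_\pm$, $\hat\alpha$ and $\hat\beta$ all vanish. By (23), $v/W\to0$ uniformly for $|\theta|\ge\ell-\ell_0$, for any fixed $\ell_0$. By (24), $|v|/W\le Ce^{-\delta\ell_0}+o(1)$ in the remaining interval. For large $\ell_0$ this contradicts the normalization.

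Hence $\hat\rho\ne0$. By (21), $\hat\alpha\neq0$ and the ratio $\hat\beta/\hat\alpha$ does not depend on the subsequence. We obtain

$$
\mathcal D_s=-\big(1+o(1)\big)\,\frac{B_{N-s}}{B_s}\,\frac{J_s}{J_{N-s}}\,\Lambda^{2(\nu_s-s)}\,\mathcal D_{s-1}.
$$

Finally, $\nu_s-s=(N-2s)u$, and the recursion and duplication formulae for $\Gamma$ give

$$
\frac{J_s}{J_{N-s}}=(N-2s)\,u^{3-4(s+1)u}H_s,\qquad\frac{B_s}{B_{N-s}}=-\frac{N-2s}{4N}\,2^{4s/N}\,\frac{\gamma^2(s/N)}{\gamma(2s/N)}.
$$

Substituting (20) proves (16).
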